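\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sn}{S^0_{K(n)}}
\newcommand{\pic}{\mathfrak{pic}}
\newcommand{\gl}{\mathfrak{gl}_1}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Brex}{\mathrm{Br}^{\mathrm{ex}}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\tE}{\widehat{E}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
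\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fil}{Fil}

\title{Exotic Azumaya algebras over the $K(p-1)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Azumaya algebras over the $K(n)$-local sphere whose Morava modules are endomorphism algebras, so that algebra alone would predict them to be Morita trivial. At $n=2$ and $p=3$ we show that their Morita classes form a group isomorphic to $\ZZ/3\oplus\ZZ/3$. At height $n=p-1$, for every odd prime $p$, we show that this exotic Brauer group has at least $p^2$ elements, and we determine it in descent filtration above the virtual cohomological dimension of the Morava stabilizer group. The upper bounds come from Farrell--Tate cohomology. The algebras come from obstruction theory and from a cyclic algebra construction applied to an exotic invertible spectrum.
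\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic question about the $K(n)$-local category is how much of it can be seen in algebra. Lubin--Tate theory $\E$ carries an action of the Morava stabilizer group $\GG$, and a $K(n)$-local spectrum $X$ has an algebraic shadow, its Morava module $\E_*X$. For invertible spectra, the information lost in passing to this shadow is the exotic Picard group $\kappa_n$. This paper concerns the same question one categorical level higher.

The Brauer group $\Br(\Sn)$ consists of the Morita classes of $K(n)$-local Azumaya algebras \cite{BRS,HL}. Call such an algebra $A$ \emph{algebraically split} if there is an isomorphism of algebras in Morava modules
\[
\E_*A\cong \End_{\E_*}(W),
\]
where $W$ is a nonzero Morava module that is free over $\E_*$ on finitely many even generators. The classes of these algebras form the \emph{exotic Brauer group}
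\[
\Brex(\Sn)\subseteq \Br(\Sn).
\]
The closest earlier results are the following.
\begin{itemize}
\item Hopkins and Lurie \cite{HL} studied the Brauer group of $\E$ itself. Every exotic class lies in the kernel of base change to $\E$.
\item Gepner and Lawson \cite{GL} developed Galois descent for Brauer groups of ring spectra, and found an exotic Azumaya algebra over $KO$.
\item Antieau, Meier and Stojanoska \cite{AMS} found a class of order $3$ in the local Brauer group of $\mathrm{TMF}$.
\item Mor \cite{Mor} bounded the Brauer group of $\Sn$ relative to $\E$ by the $(-1)$-stem of the Picard spectral sequence, and computed this bound at height one.
\end{itemize}
For odd $p$ and $n=1$ there is no room for exotic classes. As far as we know, no exotic class over a $K(n)$-local sphere has been exhibited at an odd prime. We settle the first case at the prime $3$ in which one can occur.

\begin{theoremA}
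Let $p=3$ and $n=2$. Then
\[
\Brex(S^0_{K(2)})\cong \ZZ/3\oplus\ZZ/3 .
\]
The two summands are detected in descent filtrations $6$ and $14$.
\end{theoremA}

Theorem A is deduced from a statement that holds at height $n=p-1$ for all odd primes. Let $F\subset\GG$ be the maximal finite subgroup of Section \ref{sec:prelim}, which contains an element of order $p$. The group $\Brex(\E^{hF})$ is defined in the same way as above.

\begin{theoremB}
Let $p$ be an odd prime and let $n=p-1$.
\begin{enumerate}
\item We have $\Brex(\E^{hF})\cong\ZZ/p$, and base change to $\E^{hF}$ gives a splitting
\[
\Brex(\Sn)\cong \ZZ/p\oplus \mathcal K,
\]
where $\mathcal K$ is the group of exotic classes split by $\E^{hF}$.
\item The summand $\ZZ/p$ is detected in descent filtration $2pn+2$. It consists of all classes of filtration greater than $\max(n^2,2n+2)$.
\item The group $\mathcal K$ is nonzero. It has a finite filtration whose quotients are subquotients of
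\[
H^{2nm+2}(\GG,\pi_{2nm}\E),\qquad 1\le m\le\max(1,\tfrac n2-1).
\]
\end{enumerate}
\end{theoremB}

For $p\geq5$ we do not determine $\mathcal K$. The cohomology groups in (3) then lie below the virtual cohomological dimension $n^2$ of $\GG$, where our methods give no upper bound.

The proof has three parts. Above degree $n^2$ the cohomology of $\GG$ is Farrell--Tate cohomology, which Symonds \cite{Sym} computed. Bobkova, Lachmann, Li, Lima, Stojanoska and Zhang \cite{BLLLSZ} found the differentials in this range. They transported them to the $0$-stem of the Picard spectral sequence, using the comparison of Mathew and Stojanoska \cite{MS}, and so bounded $\kappa_n$. We apply their technique to the $(-1)$-stem. Here one class remains above filtration $\max(n^2,2n+2)$, and we show that it survives.

The spectral sequence only bounds the Brauer group from above. The second part of the proof shows that every class of filtration greater than $n^2$ is represented by an Azumaya algebra.

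The third part produces a nonzero element of $\mathcal K$. It is a version of the classical cyclic algebra, formed from the determinant character of $\GG$ and an exotic invertible spectrum.

\subsection*{Conventions}
The prime $p$ is odd and $n=p-1$. All spectra, modules and tensor products are $K(n)$-local. We write $\E_t=\pi_t\E$ and $\E_*X=\pi_*(\E\otimes X)$. Cohomology of profinite groups is continuous, and $C(-,-)$ denotes continuous functions. The symbol $\doteq$ denotes equality up to a unit of $\FF_p$.

\section{Background from chromatic homotopy theory}\label{sec:prelim}

Let $\E$ be the Lubin--Tate theory of the Honda formal group of height $n$ over $\FF_{p^n}$, and let $\GG$ be the extended Morava stabilizer group. It has torsion-free open normal pro-$p$ subgroups, and these have cohomological dimension $n^2$. We fix the maximal finite subgroup $F\subset \GG$ of order $pn^3$ described in \cite[\S2.1]{BLLLSZ}.

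The center of $\GG$ is $\ZZ_p^\times$. An element $a$ of the center acts on $\E_{2k}$ as multiplication by $a^{\pm k}$, the sign depending on conventions. Hence
\begin{equation}\label{eq:sparse}
H^*(\GG,\E_t)=0\quad\text{unless } 2n \text{ divides } t,
\end{equation}
and for $t\ne0$ this cohomology is killed by a power of $p$. We also use that $\E_0^{\GG}=\ZZ_p$ \cite{BG}.

\subsection{Descent}
From now on $H$ denotes either $\GG$ or $F$, and $R=\E^{hH}$. Thus $R=\Sn$ when $H=\GG$. Let $\E^\bullet$ be the Amitsur complex of $R\to\E$. Then
\[
\pi_*\E^k\cong C(H^k,\E_*),\qquad \Mod_R\simeq\Tot\Mod_{\E^\bullet};
\]
see \cite{DH,Rog} for the first statement and \cite{Mat} for the second. The Postnikov filtration of $\E^\bullet$ gives the homotopy fixed point spectral sequence
\begin{equation}\label{eq:add}
E_2^{s,t}=H^s(H,\E_t)\Longrightarrow\pi_{t-s}R,
\end{equation}
which we call the \emph{additive} spectral sequence. The map of Amitsur complexes induced by $\Sn\to\E^{hF}$ gives restriction from $\GG$ to $F$ on cohomology.

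\subsection{Picard groups}
Write $\pic(R')$ for the Picard spectrum of a commutative algebra $R'$. Its connected cover is $\Sigma\gl(R')$. We need three known results.

\begin{theorem}[{\cite[\S5.2]{MS}}]\label{thm:MS}
For $a\geq2$ there is an equivalence of spectra
\[
\tau_{[a,2a-1]}\gl(R')\simeq\tau_{[a,2a-1]}R',
\]
functorial in $R'$, which induces the usual identification on homotopy groups.
\end{theorem}

\begin{theorem}[{\cite[Theorem 4.1 and its proof]{HMS}}]\label{thm:HMS}
The group $\Pic(\E^{hF})=\pi_0\pic(\E)^{hF}$ is cyclic of order $2p^2n^2$, generated by the suspension. Its associated graded for the descent filtration consists of the three groups
\[
H^0(F,\ZZ/2)=\ZZ/2,\qquad H^1(F,\E_0^\times)\cong\ZZ/pn^2,\qquad H^{2n+1}(F,\E_{2n})\cong\ZZ/p .
\]
\end{theorem}

\begin{theorem}[{\cite[\S14]{BGHS}; see \cite{GHMR} for $p=3$}]\label{thm:P}
There is an invertible spectrum $P$ with $\E_*P\cong\E_*$ as Morava modules, such that $P\otimes\E^{hF}$ is nontrivial in $\Pic(\E^{hF})$.
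\end{theorem}

The order of $P$ is a power of $p$. For $p=3$ this holds because $\kappa_2\cong(\ZZ/3)^2$ \cite{GHMR}. For $p\ge5$, the descent filtration on $\kappa_n$ is finite \cite[Theorem B]{BLLLSZ}, and its quotients are subquotients of the groups $H^{t+1}(\GG,\E_t)$ with $t>0$.

\section{Farrell--Tate cohomology and its differentials}\label{sec:tate}

The map $H^s(H,\E_t)\to\tH^s(H,\E_t)$ to Farrell--Tate cohomology is an isomorphism for $s>n^2$, and for all $s>0$ when $H=F$. The computations of Hopkins--Miller (see \cite{Nave}) and Symonds \cite{Sym}, in the form given in \cite[\S3]{BLLLSZ}, are
\begin{align*}
\tH^*(F,\E_*)&\cong\FF_p[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2),\\
\tH^*(\GG,\E_*)&\cong\FF_p[\alpha,\beta^{\pm1},\Delta^{\pm1}]/(\alpha^2)\otimes\Lambda(a_0,\dots,a_{n-1}).
\end{align*}
The bidegrees $(s,t)$ are
\[
|\alpha|=(1,2n),\qquad|\beta|=(2,2pn),\qquad|\Delta|=(0,2pn^2),\qquad|a_i|=(1,2p^2ni),
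\]
and $\alpha,\beta,\Delta$ restrict to the classes of the same name. For $I\subseteq\{0,\dots,n-1\}$ put $a_I=\prod_{i\in I}a_i$. When $H=F$, only $I=\emptyset$ is allowed. The monomial $\alpha^\epsilon\beta^m\Delta^ka_I$ has
\begin{equation}\label{eq:deg}
s=\epsilon+2m+|I|,\qquad t=2n\epsilon+2pn\Bigl(m+nk+p\sum_{i\in I}i\Bigr).
\end{equation}
In particular, each group $\tH^s(H,\E_t)$ is finite.

\begin{theorem}[{\cite[Corollary 4.8 and the proof of Theorem 5.2]{BLLLSZ}}]\label{thm:tate}
Inverting $\beta$ in \eqref{eq:add} gives a map of spectral sequences $\varphi_r\colon E_r\to\tE_r$ with $\tE_2=\tH^*(H,\E_*)$. It has the following properties.
\begin{enumerate}
\item The map $\varphi_r$ is an isomorphism in filtrations $s\geq n^2+r-1$.
\item The spectral sequence $\tE_r$ is a direct sum, indexed by the $a_I$, of shifts of the Tate spectral sequence of $F$. Its only nonzero differentials are
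\begin{align*}
d_{2n+1}(\beta^m\Delta^ka_I)&\doteq k\,\alpha\beta^{m+n}\Delta^{k-1}a_I,\\
d_{2n^2+1}(\alpha\beta^m\Delta^{n+pk}a_I)&\doteq\beta^{m+n^2+1}\Delta^{pk}a_I .
\end{align*}
In particular $\tE_{2n^2+2}=0$.
\end{enumerate}
\end{theorem}

For $H=F$, part (2) is the Hopkins--Miller calculation, and (1) follows by the same induction on $r$ as for $\GG$.

The Brauer group sees the line $t-s=-2$ of \eqref{eq:add}. A distinguished class on this line is
\[
z=\beta^{pn+1}\Delta^{-p}\in H^{2pn+2}(H,\E_{2pn}).
\]

\begin{proposition}\label{prop:degrees}
In the additive spectral sequence the following hold.
\begin{enumerate}
\item Let $0<t<2pn$. Then $H^{t+2}(F,\E_t)=0$. Moreover $H^{t+2}(\GG,\E_t)=0$ unless $t=2nm$ with $1\le m\le\max(1,\frac n2-1)$. For $p=3$ we have $H^6(\GG,\E_4)\cong\ZZ/3$.
\item The class $z$ is a $d_r$-cycle for every $r$. Every class in $E_2^{2pn+2,2pn}$ that is a $d_r$-cycle for all $r\le 2n+1$ is a multiple of $z$.
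\item Let $2pn<t<4pn$. A class in $E_2^{t+2,t}$ that is a $d_r$-cycle for all $r\le 2n^2+1$ is zero in $E_{2n+2}$.
\item If $t\geq4pn$ and $s\geq t$, then $E^{s,t}_{2n^2+2}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:deg}, Farrell--Tate cohomology vanishes for $0<t<2pn$ unless $t=2n$. For $F$, the classes with $t=2n$ have odd filtration, whereas $t+2$ is even. For $\GG$, a nonzero group has $t=2nm$ by \eqref{eq:sparse}, and either $m=1$ or $2nm+2\le n^2$. Since $n$ is even, the inequality means $m\le \frac n2-1$.

For $p=3$ we have $6>n^2$, so we may solve \eqref{eq:deg} with $(s,t)=(6,4)$. We get $\epsilon=1$, $|I|=1$ and $m=2$, together with $2+2k+3i=0$ for $I=\{i\}$. The only solution is $\alpha\beta^2\Delta^{-1}a_0$.

(2) The image of $z$ is a cycle on every page of $\tE_r$. The target of $d_r(z)$ has filtration $2pn+2+r$, where $\varphi_r$ is injective. This proves the first claim.

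Monomials with $t=2pn$ have $\epsilon=0$. The kernel of $d_{2n+1}$ on their span is spanned by those with $p\mid k$. For these, \eqref{eq:deg} gives $m\equiv1\pmod p$ and $2m+|I|=2pn+2$. So $2p$ divides $|I|$, which forces $I=\emptyset$. Then $m=pn+1$ and $k=-p$.

(3) The group is zero unless $t=2pn+2n$, in which case it is spanned by multiples of $\alpha$. On the $\alpha$-multiples in $\tE_{2n+2}=\tE_{2n^2+1}$, the differential $d_{2n^2+1}$ is injective. So the image of our class in $\tE_{2n+2}$ is zero. Since $t+2\geq n^2+2n+1$, the map $\varphi_{2n+2}$ is injective in this filtration.

(4) Here $s\geq 3n^2+1$, so $E^{s,t}_{2n^2+2}\cong\tE^{s,t}_{2n^2+2}=0$.
\end{proof}

\section{\texorpdfstring{$K(n)$}{K(n)}-local Brauer groups}\label{sec:brauer}

An associative $R$-algebra $A$ is \emph{Azumaya} if it is a dualizable $R$-module, the functor $A\otimes_R-$ is conservative, and the map $A\otimes_RA^{\mathrm{op}}\to\End_R(A)$ is an equivalence. Two such algebras are Morita equivalent if their module categories are equivalent as $\Mod_R$-linear categories. The Morita classes form the group $\Br(R)$; see \cite[\S2]{HL}. By descent, each of the three conditions can be checked after base change to $\E$. Let $\Br(R|\E)$ be the kernel of $\Br(R)\to\Br(\E)$.

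\begin{definition}
An Azumaya $R$-algebra $A$ is \emph{algebraically split} if there is an $H$-equivariant isomorphism of $\E_*$-algebras
\[
\pi_*(\E\otimes_RA)\cong\End_{\E_*}(W).
\]
Here $W\neq0$ is free over $\E_*$ on finitely many even generators, and carries a continuous semilinear action of $H$. These algebras are closed under tensor products and opposites. Their classes form the subgroup $\Brex(R)\subseteq\Br(R)$.
\end{definition}

\subsection{The descent filtration}
We recall the descent formalism of \cite{GL,Mor}. Put
\[
\BB(R)=\pi_{-1}\Tot\pic(\E^\bullet)=\pi_0\Tot B\mathcal P^\bullet,
\]
where $\mathcal P^k=\Omega^\infty\pic(\E^k)$. The space $B\mathcal P^k$ classifies $\Mod_{\E^k}$-linear categories equivalent to $\Mod_{\E^k}$.

If $A$ is split by $\E$, put $A^k=\E^k\otimes_RA$. The categories $\Mod_{A^\bullet}$ define a point of $\Tot B\mathcal P^\bullet$. Their totalization is $\Mod_A$, so we obtain an injective homomorphism
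\[
\Br(R|\E)\hookrightarrow\BB(R).
\]
It is compatible with base change along $\Sn\to\E^{hF}$.

\begin{definition}
The \emph{descent filtration} $\Fil^s\BB(R)$ is the image of $\pi_{-1}\Tot\tau_{\geq s-1}\pic(\E^\bullet)$ in $\BB(R)$.
\end{definition}

For $s\geq3$, the quotient $\Fil^s/\Fil^{s+1}$ is a subquotient of $H^s(H,\E_{s-2})$.

\begin{lemma}\label{lem:split}
We have $\Brex(R)\subseteq\Br(R|\E)\cap\Fil^3\BB(R)$.
\end{lemma}

\begin{proof}
Let $A$ and $W$ be as in the definition. The action of $H$ makes $W$ into a cartesian cosimplicial module $W^\bullet$ over $\pi_*\E^\bullet$, and $\pi_*A^\bullet\cong\End(W^\bullet)$.

Each $W^k$ is a finitely generated projective $\pi_*A^k$-module. It is therefore realized by an $A^k$-module $Q^k$, and homotopy classes of maps out of $Q^k$ are determined by algebra. The module $Q^k$ is finite free over $\E^k$, and $A^k\simeq\End_{\E^k}(Q^k)$. In particular $A$ is split by $\E$.

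Let $T^k$ be the space of $A^k$-modules that induce an equivalence $\Mod_{\E^k}\to\Mod_{A^k}$. Then $T^\bullet$ is the $\mathcal P^\bullet$-torsor classified by $A$, and $Q^k\in T^k$. The structure maps of $W^\bullet$ give a descent datum on the $Q^k$ in the homotopy categories, that is, a point of $\Tot\tau_{\le1}T^\bullet$. Hence the class of $A$ maps to zero in $\pi_{-1}\Tot\tau_{\leq1}\pic(\E^\bullet)$. This says that it lies in $\Fil^3$.
\end{proof}

\subsection{Representing classes by algebras}
In high filtration the converse holds.

\begin{proposition}\label{prop:represent}
If $s>n^2$, then $\Fil^s\BB(\Sn)\subseteq\Brex(\Sn)$.
\end{proposition}

\begin{proof}
Choose a torsion-free open normal pro-$p$ subgroup $U\subset\GG$, and put $V=\E^{hU}$. This is a finite Galois extension of $\Sn$, so it is dualizable, and $\E_*V=C(\GG/U,\E_*)$ \cite{DH,Rog}. The Morava module $\E_*\End(V)=\E_*V\otimes_{\E_*}\E_*DV$ is coinduced from $U$. By Shapiro's lemma,
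\begin{equation}\label{eq:vanish}
H^j(\GG,\E_*\End(V))=0\qquad\text{for }j>n^2.
\end{equation}

Put $t=s-2\geq1$ and $K^k=\Omega^\infty\Sigma^2\tau_{\geq t}\gl(\E^k)$. This space is $(t+1)$-connected and maps to $B\mathcal P^k$. A class in $\Fil^s$ is represented by a point $c\in\Tot K^\bullet$, which determines a cartesian diagram of linear categories $\mathcal D^\bullet$.

Since $K^k$ is simply connected, there is an equivalence $\mathcal D^k\simeq\Mod_{\E^k}$ that is well defined up to homotopy. Let $Z^k$ be the component of the space of objects of $\mathcal D^k$ that corresponds to $\E^k\otimes V$. We claim that $\Tot Z^\bullet$ is nonempty.

The same construction in families gives a map of cosimplicial spaces $\widetilde Z^\bullet\to K^\bullet$. Its fiber over $c$ is $Z^\bullet$, and its fiber over the base point is $B\!\Aut(\E^\bullet\otimes V)$. The connectivity of $K^\bullet$ gives
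\[
\tau_{\le t}Z^\bullet\simeq\tau_{\le t}\widetilde Z^\bullet\simeq\tau_{\leq t}B\!\Aut(\E^\bullet\otimes V).
\]
So $V$ itself provides a point of $\Tot\tau_{\le t}Z^\bullet$.

We lift this point through the Postnikov tower. For $j\geq t+1$, the obstruction to lifting from $\tau_{\le j-1}$ to $\tau_{\le j}$ lies in $H^{j+1}(\pi_jZ^\bullet)$. As $K^\bullet$ is $2$-connected, the twist by $c$ does not change the diagram of homotopy categories, and our point is the usual descent datum of $V$ in that diagram. Hence
\[
\pi_jZ^\bullet\cong\pi_{j-1}(\E^\bullet\otimes\End(V))
\]
as cosimplicial abelian groups. The obstruction group is therefore $H^{j+1}(\GG,\E_{j-1}\End(V))$. It vanishes by \eqref{eq:vanish}, because $j+1\geq s>n^2$. The successive lifts give a point $M^\bullet\in\Tot Z^\bullet$.

The algebras $\End(M^k)$ form a cartesian section, so they descend to an algebra $A$ over $\Sn$. By construction $\E_*A\cong\End_{\E_*}(\E_*V)$ equivariantly, and $\E\otimes A\simeq\End_\E(\E\otimes V)$. Thus $A$ is Azumaya and algebraically split. Each $M^k$ is finite free and nonzero, so mapping out of it identifies $\mathcal D^k$ with right modules over $\End(M^k)$, compatibly in $k$. Hence $c$ is the class of $A^{\mathrm{op}}$.
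\end{proof}

\section{The descent filtration in high degrees}\label{sec:high}

For $1\le a\le b\le\infty$ put
\[
X[a,b]=\Tot\tau_{[a,b]}\E^\bullet,\qquad Y[a,b]=\Tot\tau_{[a,b]}\gl(\E^\bullet).
\]
Then $\Fil^{a+2}\BB(R)$ is the image of $\pi_{-2}Y[a,\infty]$, and
\[
\pi_iX[t,t]=\pi_iY[t,t]=H^{t-i}(H,\E_t).
\]
Theorem \ref{thm:MS} gives equivalences
\begin{equation}\label{eq:window}
X[a,b]\simeq Y[a,b]\qquad\text{for } 2\le a\le b\le 2a-1,
\end{equation}
compatible with the Postnikov filtrations inside the interval $[a,b]$.

We use two standard facts about a class $x\in\pi_iX[t,t]$. It is a $d_r$-cycle for all $r\le r_0$ exactly when it lifts to $X[t,t+r_0-1]$. If so, it is zero in $E_{r_0+1}$ exactly when it maps to zero in $\pi_iX[t-r_0+1,t]$.

\begin{lemma}\label{lem:die}
Let $i\in\{-2,-3\}$, and suppose that $x\in\pi_iY[t,t]$ lifts to $Y[t,\infty]$.
\begin{enumerate}
\item If $t\geq4pn$, then $x$ maps to zero in $\pi_iY[t-2n^2,t]$.
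\item If $i=-2$ and $2pn<t<4pn$, then $x$ maps to zero in $\pi_{-2}Y[2pn,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $t>2n^2$, so \eqref{eq:window} applies to $[t,t+2n^2]$. Thus $x$ is a $d_r$-cycle of the additive spectral sequence for all $r\le 2n^2+1$.

In case (1), Proposition \ref{prop:degrees}(4) shows that $x$ maps to zero in $\pi_iX[t-2n^2,t]$. Since $t>4n^2$, the equivalence \eqref{eq:window} applies to this interval too.

In case (2) we may assume $t=2pn+2n$, as the group is zero otherwise. By Proposition \ref{prop:degrees}(3), $x$ maps to zero in $\pi_{-2}X[2pn,2pn+2n]$, and \eqref{eq:window} applies again.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $i\in\{-2,-3\}$ and $2pn\le a\le b$. Suppose that for every $t\geq b$, each class of $\pi_iY[t,t]$ that lifts to $Y[t,\infty]$ maps to zero in $\pi_iY[a,t]$. Then the map $\pi_iY[b,\infty]\to\pi_iY[a,\infty]$ is zero.
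\end{lemma}

\begin{proof}
Let $y$ be in the image. Suppose that $y$ lifts to $Y[t,\infty]$ for some $t\geq b$. The hypothesis shows that $y$ maps to zero in $\pi_iY[a,t]$, and so $y$ lifts to $Y[t+1,\infty]$. By induction, $y$ maps to zero in $\pi_iY[a,t]$ for all $t$.

The groups $\pi_{i+1}Y[a,t]$ are finite, since they are built from finitely many Farrell--Tate groups. So there is no $\lim^1$ term, and $\pi_iY[a,\infty]=\lim_t\pi_iY[a,t]$. Hence $y=0$.
\end{proof}

\begin{proposition}\label{prop:top}
The map $\pi_{-2}Y[2pn,\infty]\to H^{2pn+2}(H,\E_{2pn})$ is injective, with image $\FF_p\cdot z$.
\end{proposition}

\begin{proof}
Injectivity follows from Lemmas \ref{lem:die} and \ref{lem:complete} with $a=2pn$ and $b=2pn+1$. Here we use that $4pn-2n^2>2pn$.

A class in the image lifts to $Y[2pn,2pn+2n]\simeq X[2pn,2pn+2n]$. It is therefore a multiple of $z$, by Proposition \ref{prop:degrees}(2).

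It remains to lift $z$. By Proposition \ref{prop:degrees}(2) and \eqref{eq:window}, it lifts to a class
\[
z'\in\pi_{-2}Y[2pn,4pn-1].
\]
Put $a=4pn-2n^2$, and let $z''$ be the image of $z'$ in $\pi_{-2}Y[2pn,a-1]$. The obstruction to lifting $z''$ to $Y[2pn,\infty]$ is the image of the boundary of $z'$ under
\[
\pi_{-3}Y[4pn,\infty]\longrightarrow\pi_{-3}Y[a,\infty].
\]
This map is zero by Lemma \ref{lem:die}(1) and Lemma \ref{lem:complete}. So $z''$ lifts, and its lift maps to $z$.
\end{proof}

The class $z$ could still be hit from the low rows of the Picard spectral sequence. We exclude this by restricting to $F$.

\begin{theorem}\label{thm:top}
We have
\[
\Fil^3\BB(\E^{hF})=\Fil^{2pn+2}\BB(\E^{hF})\cong\ZZ/p .
\]
Base change induces an isomorphism $\Fil^{2pn+2}\BB(\Sn)\to\Fil^{3}\BB(\E^{hF})$, and $\Fil^{2pn+3}\BB(\Sn)=0$.
\end{theorem}

\begin{proof}
First let $H=F$. The equality of filtration steps follows from Proposition \ref{prop:degrees}(1). There is an exact sequence
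\[
\pi_0\pic(\E)^{hF}\longrightarrow\pi_0(\tau_{\le2pn}\pic(\E))^{hF}\longrightarrow\pi_{-2}Y[2pn,\infty]\longrightarrow\BB(\E^{hF}).
\]
The second group is built from subquotients of $H^0(F,\ZZ/2)$, of $H^1(F,\E_0^\times)$, and of the groups $H^{t+1}(F,\E_t)$ for $0<t<2pn$. By \eqref{eq:deg}, the latter vanish unless $t=2n$. So the second group has order at most $2p^2n^2$.

By Theorem \ref{thm:HMS}, the first group has order $2p^2n^2$ and injects into the second. Hence the first map is bijective and the last map is injective. Proposition \ref{prop:top} now gives $\Fil^{2pn+2}\BB(\E^{hF})\cong\ZZ/p$.

Restriction from $\GG$ to $F$ sends $z$ to $z$. By Proposition \ref{prop:top}, it induces an isomorphism on $\pi_{-2}Y[2pn,\infty]\cong\ZZ/p$. So this group injects into $\BB(\Sn)$ as well, and its image maps isomorphically onto $\Fil^3\BB(\E^{hF})$. The last assertion follows from the injectivity in Proposition \ref{prop:top}.
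\end{proof}

\begin{remark}
In the additive spectral sequence for $F$ we have $d_{2n^2+1}(\alpha\beta^n\Delta^{-1})\doteq z$. This differential lies outside the range of \eqref{eq:window}. In the Picard spectral sequence its source detects an exotic invertible module, and its target survives to give a Brauer class.
\end{remark}

\section{A cyclic algebra, and the proofs of the main theorems}\label{sec:cyclic}

Let $\sigma=1+p$, a central element of $\GG$. Its reduced norm $(1+p)^n$ generates $1+p\ZZ_p$, because $p$ does not divide $n$. So the reduced norm gives a surjection $\chi\colon\GG\to\ZZ_p$ with $\chi(\sigma)=1$.

Put $R_\chi=\E^{h\ker\chi}$. The element $\sigma$ acts on the commutative algebras $R_\chi$ and $\E^{hF}$. Since $F\subseteq\ker\chi$, there is a $\sigma$-equivariant map $R_\chi\to\E^{hF}$. By \cite{DH} we have $\E_*R_\chi\cong C(\ZZ_p,\E_*)$, with
\[
(\sigma f)(x)=f(x+1),\qquad (gf)(x)=g\bigl(f(x-\chi(g))\bigr)\quad\text{for }g\in\GG .
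\]
In the first formula $\sigma$ acts through $R_\chi$. In the second, $g$ acts through $\E$.

\begin{construction}
Let $P$ be as in Theorem \ref{thm:P}, and let $N$ be its order, a power of $p$. Choose a $\GG$-invariant generator $e\in\E_0P$ and an equivalence $P^{\otimes N}\simeq\Sn$. The latter sends $e^N$ to a unit of $\E_0^\GG=\ZZ_p$. After rescaling the equivalence, this unit is $1$. Put
\[
M=\bigoplus_{i=0}^{N-1}P^{\otimes i},
\]
and let $\theta\colon P\otimes M\to M$ be the equivalence that permutes the summands cyclically.

Conjugation by $\theta$ defines an algebra automorphism
\[
\gamma\colon\End(M)\simeq\End(P\otimes M)\simeq\End(M),
\]
and $\theta$ is an equivalence of $\End(M)$-modules $P\otimes M\simeq\gamma^*M$. Let $\ZZ$ act on $R_\chi\otimes\End(M)$ through $\sigma\otimes\gamma$, and define
\[
A_P=(R_\chi\otimes\End(M))^{h\ZZ}.
\]
\end{construction}

\begin{lemma}\label{lem:cyclic}
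The algebra $A_P$ is Azumaya and algebraically split. The natural map
\[
R_\chi\otimes A_P\to R_\chi\otimes\End(M)
\]
is an equivalence of $R_\chi$-algebras, and it intertwines $\sigma\otimes1$ with $\sigma\otimes\gamma$.
\end{lemma}

\begin{proof}
The invariant basis $1,e,\dots,e^{N-1}$ identifies $\E_*\End(M)$ with $\Mat_N(\E_*)$. In this basis $\gamma$ is conjugation by a cyclic permutation matrix $T$. Since $T$ has $p$-power order, $T^x$ is defined and continuous for $x\in\ZZ_p$. On
\[
\E_*(R_\chi\otimes\End(M))=C(\ZZ_p,\Mat_N(\E_*))
\]
the automorphism $\sigma\otimes\gamma$ sends $f$ to the function $x\mapsto Tf(x+1)T^{-1}$. The substitution $f(x)\mapsto T^xf(x)T^{-x}$ turns $\sigma\otimes\gamma-1$ into the difference operator. That operator is surjective, and its kernel is the constant functions.

The spectrum $A_P$ is the fiber of $\sigma\otimes\gamma-1$. Hence $\E_*A_P$ is the algebra of functions
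\[
x\mapsto T^{-x}BT^x,\qquad B\in\Mat_N(\E_*).
\]
An element $g\in\GG$ acts on it by $B\mapsto T^{\chi(g)}g(B)T^{-\chi(g)}$. So $\E_*A_P\cong\End_{\E_*}(W)$, where $W=\E_*^N$ and $g$ acts on $W$ as $T^{\chi(g)}g$.

The same description shows that the displayed map is an isomorphism on Morava modules, and so is an equivalence. It is equivariant by construction. After base change to $\E$, the algebra $A_P$ becomes the endomorphism algebra of a nonzero finite free module. It is therefore Azumaya.
\end{proof}

\begin{proposition}\label{prop:cyclic}
The class of $A_P$ in $\Brex(\Sn)$ is nonzero, and it is split by $\E^{hF}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cyclic}, $A_P$ is split by $R_\chi$, and hence by $\E^{hF}$.

Let $\mathcal T$ be the set of equivalence classes of $R_\chi\otimes A_P$-modules that induce an equivalence $\Mod_{R_\chi}\to\Mod_{R_\chi\otimes A_P}$. This is a torsor under $\Pic(R_\chi)$. Pullback along $\sigma\otimes1$ acts on $\mathcal T$, compatibly with the action of $\sigma^*$ on $\Pic(R_\chi)$. Lemma \ref{lem:cyclic} provides the element $Q=R_\chi\otimes M$ of $\mathcal T$, and
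\[
\sigma^*Q\simeq R_\chi\otimes\gamma^*M\simeq P\otimes Q .
\]

Suppose that $A_P$ were Morita trivial. The base change of a trivialization would be a $\sigma^*$-fixed element of $\mathcal T$. Write it as $L\otimes_{R_\chi}Q$ with $L\in\Pic(R_\chi)$. Then
\[
P\otimes\sigma^*L\simeq L .
\]
Now base change to $\E^{hF}$. By Theorem \ref{thm:HMS}, the group $\Pic(\E^{hF})$ is generated by the suspension, so $\sigma^*$ acts trivially on it. We conclude that $P\otimes\E^{hF}$ is trivial, contrary to Theorem \ref{thm:P}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Put $\mathcal Z=\Fil^{2pn+2}\BB(\Sn)$. By Lemma \ref{lem:split} and Proposition \ref{prop:represent},
\[
\mathcal Z\subseteq\Brex(\Sn)\subseteq\Fil^3\BB(\Sn).
\]
Base change preserves algebraically split algebras, so we have maps
\[
\mathcal Z\longrightarrow\Brex(\Sn)\longrightarrow\Brex(\E^{hF})\subseteq\Fil^3\BB(\E^{hF})\cong\ZZ/p .
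\]
The composite is an isomorphism by Theorem \ref{thm:top}. This proves (1).

By Proposition \ref{prop:degrees}(1), a nonzero quotient $\Fil^s/\Fil^{s+1}$ with $3\le s<2pn+2$ must have $s=2nm+2$ for some $m$ with $1\le m\le\max(1,\frac n2-1)$. Each such $s$ is at most $\max(n^2,2n+2)$. Together with Theorem \ref{thm:top}, this proves (2).

The group $\mathcal K$ injects into $\Fil^3\BB(\Sn)/\mathcal Z$, which gives the filtration in (3). Finally, $\mathcal K$ is nonzero by Proposition \ref{prop:cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $p=3$, Theorem B gives $\Brex(S^0_{K(2)})\cong\ZZ/3\oplus\mathcal K$, with the first summand detected in filtration $14$. The group $\mathcal K$ is a nonzero subquotient of $H^6(\GG,\E_4)$, which is $\ZZ/3$ by Proposition \ref{prop:degrees}(1). So $\mathcal K\cong\ZZ/3$. It is generated by $A_P$ and detected by $\alpha\beta^2\Delta^{-1}a_0$ in filtration $6$.
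\end{proof}

\begin{remark}
At $p=3$ we have $\Fil^3=\Fil^6$ and $6>n^2$. Proposition \ref{prop:represent} therefore gives $\Brex(S^0_{K(2)})=\Fil^3\BB(S^0_{K(2)})$. So $\ZZ/3\oplus\ZZ/3$ is the whole kernel of the algebraic invariant
\[
\Br(S^0_{K(2)}|\E)\longrightarrow\pi_{-1}\Tot\tau_{\le1}\pic(\E^\bullet).
\]
\end{remark}

\end{document}
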